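\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbf E}
\def\TT{\mathcal T}
\def\cA{\mathcal A}
\def\e{\varepsilon}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{\Large\bf Order and shape of large noisy flocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Can a large group of animals agree on a common velocity if each of them listens only to its neighbors and keeps making errors? The simulations of Vicsek and collaborators~\cite{Vicsek}, run in a periodic box, suggest that it can. So do simulations on a ring~\cite{CBV} and experiments with locusts marching in one~\cite{Buhl}. Toner and Tu~\cite{TT} argued that in low dimension the motion of the agents is essential, since errors accumulate with distance when the agents are held in place.

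Cucker and Smale~\cite{CS} proposed a model in which alignment can be proved, and Cucker and Mordecki~\cite{CM} added noise to it. They bounded from below the probability that the flock becomes nearly aligned once, on the event that the noise stays small until then. They also wrote down, without studying it, the version of the model driven by white noise,
\begin{equation}\label{eq:SDE}
 d\mathbf x_i=\mathbf v_i\,dt,\qquad
 d\mathbf v_i=\sum_{j=1}^k a(\mathbf x_i-\mathbf x_j)(\mathbf v_j-\mathbf v_i)\,dt+\sigma\,dW_i .\tag{SDE}
\end{equation}
Here $k\ge2$ is the number of birds, $\sigma>0$, and $W_1,\dots,W_k$ are independent Wiener processes in $\R^d$. This paper describes the long-run behavior of~\eqref{eq:SDE}.

As in~\cite{Vicsek}, the birds move in a periodic box $\T=(\R/\ell\Z)^d$, at density $\varrho=k/\ell^d$. The weights are
$$
 a(y)=\sum_{n\in\Z^d}\psi(y+\ell n),
$$
where $\psi:\R^d\to[0,\infty)$ is a bounded, non-increasing function of $|y|$ with
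$$
 0<A:=\int_{\R^d}\psi(y)\,dy<\infty .
$$
Examples are the indicator of a ball, which gives Vicsek's neighborhoods, and, for $\alpha>d$, the weights $K(1+|y|^2)^{-\alpha/2}$ of~\cite{CS} and $K(1+|y|)^{-\alpha}$ of~\cite{CM}. The question above concerns the {\em thermodynamic limit}, in which $k\to\infty$ while $\psi$, $\varrho$ and $\sigma$ stay fixed.

The rigorous results we know of do not reach this limit. Ha, Lee and Levy~\cite{HLL} bound the variance of the velocities when the weights are bounded below. Further results on ergodicity and on stochastic notions of flocking are in~\cite{CDP,Ped}. For Vicsek's model, Chen~\cite{Chen} showed that noise destroys order infinitely often. Su, Yu and Chen~\cite{SYC} obtained alignment in mean below a noise level that depends on the number of birds and on the box. For kinetic equations, relaxation to equilibrium is proved in~\cite{DFT,Shv}. There the noise is tuned to the local strength of the interaction, so that a spatially uniform Maxwellian is stationary. The noise in~\eqref{eq:SDE} is not tuned in this way, and the outcome is very different. Informally, we prove the following (precise statements are in Theorems~\ref{th:tree}, \ref{th:exact} and~\ref{th:main}).

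\medskip\noindent
{\bf Main result}\quad
{\sl On a ring, from any initial state and for any noise level, the mean square difference between two velocities tends to exactly $\sigma^2/(\varrho A)$, whatever the length of the ring. If $\psi$ has a finite second moment, in particular if it has finite range, then in the thermodynamic limit all but a vanishing fraction of the birds become perfectly aligned. Moreover the flock condenses to a length of order $k^{1/4}$, and its shape converges to Aldous's integrated super-Brownian excursion. In every dimension, for smooth positive weights and in the limit of weak noise, the positions of the birds are those of a random walk indexed by a uniform random tree.}
\medskip

The model contains no attractive force, so this cohesion is produced by alignment and noise alone. For the weights of~\cite{CM} on a ring it sets in at the exponent $\alpha=3/2$. Clustering has been observed numerically in one-dimensional models of flocks~\cite{OE} and of heated granular gases~\cite{WM}. To our knowledge, order in the thermodynamic limit had not been proved for any noisy flock with interactions of finite range. For $d\ge2$ we let $\sigma\to0$ before $k\to\infty$; the case of fixed noise remains open there.

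The weak noise limit is of Smoluchowski--Kramers type with state-dependent friction~\cite{HMVW}, and we treat it with the usual perturbed test functions. What is new is an identity which shows that the limit is governed by the determinant of the Laplacian. (Determinants of Hessians occur in approximate stationary laws for other active particles~\cite{MMGD}.) On the ring we start from the first-order form of the one-dimensional Cucker--Smale system, as used by Ha, Kim, Park and Zhang~\cite{HKPZ}. Like Dietert and Shvydkoy~\cite{DS} in the noiseless case, we add a corrector to the kinetic energy; ours yields an exact identity. We then show that the flock has hidden coordinates which are independent and uniform, and we recover its shape from them.

\section{Some preliminaries}

\subsection{Laplacians and relative states}

Only differences between birds matter. We take positions in the torus $X=\T^k/\T$ of configurations up to translation, and velocities in
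$$
 V=\Big\{v\in(\R^d)^k \Bigm| \sum_i v_i=0\Big\},
$$
which is also the tangent space of $X$. We write $x$ for the class of $\mathbf x$, and $v$, $W_\perp$ for the orthogonal projections of $\mathbf v$, $W$ on $V$.

Let $a_{ij}=a(x_i-x_j)$, and let $e_{ij}\in\R^k$ be the difference of the $i$th and $j$th coordinate vectors. The {\em Laplacian}
\begin{equation}\label{eq:lap}
 L_x=\sum_{i<j}a_{ij}\,e_{ij}e_{ij}^{\sf T}
\end{equation}
acts on each of the $d$ components of a vector in $V$. The relative state satisfies
\begin{equation}\label{eq:rel}
 dx=v\,dt,\qquad dv=-L_xv\,dt+\sigma\,dW_\perp ,
\end{equation}
and It\^o's formula gives
\begin{equation}\label{eq:energy}
 d\|v\|^2=\big((k-1)\sigma^2d-2\langle v,L_xv\rangle\big)\,dt+2\sigma\langle v,dW\rangle .
\end{equation}
Since $a$ is bounded, all moments of $v$ are bounded on finite time intervals.

\subsection{Random trees}

By Kirchhoff's theorem,
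\begin{equation}\label{eq:kirchhoff}
 \TT(x):=\sum_{T}\prod_{\{i,j\}\in T}a_{ij}=\frac1k\,{\det}'L_x .
\end{equation}
The sum is over the $k^{k-2}$ trees on $\{1,\dots,k\}$, and ${\det}'$ is the determinant on the orthogonal complement of the constants in $\R^k$.

\begin{definition}
Choose a tree on $\{1,\dots,k\}$ uniformly at random, and let the differences $x_i-x_j$ along its edges be independent with density $p=\psi/A$. The {\em tree law} is the law on $X$ of the resulting configuration, reduced modulo $\ell$.
\end{definition}

In the coordinates $(x_i-x_1)_{i\ge2}\in\T^{k-1}$, the tree law has density $\TT(x)/(k^{k-2}A^{k-1})$.

Let $\tau^2=\frac1d\int|y|^2p(y)\,dy$. When $\tau<\infty$, the {\em shape} of a flock is the probability measure
$$
 \mu_k=\frac1k\sum_{i=1}^k\delta_{(x_i-x_1)/(\tau k^{1/4})},
$$
where $x_i-x_1$ is represented in $(-\ell/2,\ell/2]^d$. We use two classical facts about the tree-indexed walk before it is reduced modulo $\ell$.

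\begin{description}
\item[(T1)] If $m_k$ is the distance in the tree between the vertices $1$ and $2$, then $m_k/\sqrt k$ converges in law to the Rayleigh distribution on $(0,\infty)$~\cite{MM}.
\item[(T2)] If $\tau<\infty$, the empirical measure of the points $(x_i-x_1)/(\tau k^{1/4})$ converges in law to a random probability measure on $\R^d$ whose law does not depend on $p$~\cite{Aldous}. This limit is the {\em integrated super-Brownian excursion} (ISE).
\end{description}

\begin{definition}
Consider exchangeable random flocks with $k\to\infty$ and $\varrho$ fixed. They {\em gather} if $(x_1-x_2)/\ell$ tends to $0$ in probability in $(\R/\Z)^d$. They {\em spread} if it tends in law to the uniform distribution.
\end{definition}

In the first case almost all birds lie in a ball of radius $o(\ell)$. In the second they fill the box evenly on the scale $\ell$. We say that $\psi$ has {\em exponent} $\alpha$ if $(1+|y|)^\alpha\psi(y)$ lies between two positive constants.

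\subsection{Stationary laws}

\begin{proposition}\label{prop:harris}
Assume that~\eqref{eq:rel} has a pathwise unique solution from each initial state. Assume also that there is a continuous function $F$ on $X\times V$ with $|F-\|v\|^2|\le C(1+\|v\|)$ and $dF=\beta\,dt+dM$, where $M$ is a martingale and $\beta\le C-c\|v\|^2$ for some $c>0$. Then there is a unique stationary law $\pi_\sigma$. It is exchangeable, $\|v\|^2$ is integrable for it, and from every initial state the law of $(x(t),v(t))$ converges to it exponentially fast in total variation.
\end{proposition}

\begin{proof}
We use Harris's theorem in the form~\cite[Theorem~1.5]{HMS}. It gives existence, uniqueness and exponential convergence under two conditions. The first is that $\E F(t)\le C'e^{-c't}F(0)+C'$ for a function $F\ge0$. After adding a constant to $F$, this follows from our hypotheses by Gronwall's lemma. It also makes $F$ integrable for any stationary law. The second is that, on each sublevel set of $F$, the laws $P_z$ at time $1$ of the solutions started at $z$ satisfy $|P_z(E)-P_{z'}(E)|\le1-\delta$ for some $\delta>0$ and all Borel sets $E$.

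Sublevel sets are compact. Let $P_z^0$ be the law at time $1$ when $L_x$ is replaced by $0$. It is the image of a nondegenerate Gaussian law on $V\times V$. Hence $P_z^0\ge c_1\nu$ on the sublevel set, for some $c_1>0$ and some probability measure $\nu$. By Girsanov's theorem, which applies because the drift grows linearly, the relative entropy of $P_z^0$ with respect to $P_z$ is at most $\frac1{2\sigma^2}\E^0\int_0^1\|L_xv\|^2dt\le C_1$. Consequently
$$
 P_z^0(E)\log\frac1{P_z(E)}\le C_1+\log 2 .
$$
Either $E$ or its complement has $\nu$-measure at least $1/2$. That set has $P_z$-measure at least $\delta=e^{-2(C_1+\log2)/c_1}$ for every $z$ in the sublevel set, which proves the second condition. Exchangeability follows from uniqueness.
\end{proof}

\section{Weak noise}

In this section $d$ is arbitrary and we assume that $a$ is smooth and strictly positive. This holds for Gaussian $\psi$ and for the weights of~\cite{CS}. On $V$ we have $L_x\ge k\min a$, so by~\eqref{eq:energy} Proposition~\ref{prop:harris} applies with $F=\|v\|^2$. Let $G=G_x$ be the $k\times k$ matrix which vanishes on the constants and inverts $L_x$ on their orthogonal complement.

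\subsection{Statement of the result}

\begin{theorem}\label{th:tree}
Fix $k$ and $\ell$, and put $u=v/\sigma$. As $\sigma\to0$, the law of $(x,u)$ under $\pi_\sigma$ converges weakly, together with the second moments of $u$, to the following law $\pi_0$. The configuration $x$ has the tree law and, given $x$, the vector $u$ is centered Gaussian with covariance $\frac12G_x$. For every Borel set $E\subset\T$, of volume $|E|$,
\begin{equation}\label{eq:flat}
 \E_{\pi_0}\big[\,|u_1-u_2|^2\,\mathbf 1_{\{x_1-x_2\in E\}}\big]=\frac{|E|\,d}{kA}.
\end{equation}
In particular, $\sigma^{-2}\,\E_{\pi_\sigma}|v_1-v_2|^2\to d/(\varrho A)$.
\end{theorem}

\begin{corollary}\label{cor:large}
Under $\pi_0$, as $k\to\infty$ with $\psi$ and $\varrho$ fixed, the following hold.
\begin{description}
\item[(i)] If $d\le3$ and $\tau<\infty$, then $\mu_k$ converges in law to ISE and $k^{(4-d)/8}(u_1-u_2)$ is tight.
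\item[(ii)] If $d\le3$ and $\psi$ has exponent $\alpha>d$, the flocks gather for $\alpha>3d/2$ and spread for $\alpha<3d/2$. When they gather, $u_1-u_2\to0$ in probability.
\item[(iii)] If $d\ge5$, the flocks spread.
\end{description}
\end{corollary}

\subsection{A divergence identity}

We regard functions on $X$ as translation-invariant functions on $\T^k$. Write $\partial_i^c$ for the derivative in the $c$th coordinate of $x_i$.

\begin{lemma}\label{lem:piola}
For all $j\le k$ and $c\le d$, \ $\displaystyle\sum_{i=1}^k\partial_i^c\big(\TT\,G_{ij}\big)=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:lap}, the array
$$
 S_{irs}:=\partial_i^c(L_x)_{rs}=\sum_{m<n}(\partial^ca)(x_m-x_n)\,(e_{mn})_i(e_{mn})_r(e_{mn})_s
$$
is symmetric in $i,r,s$. The kernel of $L_x$ does not depend on $x$, so $\partial G=-G(\partial L_x)G$. By~\eqref{eq:kirchhoff}, $\partial\TT=\TT\tr(G\,\partial L_x)$. Therefore
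$$
 \sum_i\partial_i^c(\TT G_{ij})=\TT\sum_{i,r,s}S_{irs}\big(G_{rs}G_{ij}-G_{ir}G_{sj}\big).
$$
Exchanging $i$ and $s$ changes the sign of the bracket, so the sum is zero.
\end{proof}

For $d=1$ the matrix $L_x$ is a Hessian and this is Piola's identity for cofactor matrices. The point of the lemma is that the same weight $\TT$ works for all $d$ coordinates at once.

\subsection{Proof of Theorem~\ref{th:tree}}

The generator of $(x,u)$ is
$$
 \cA=\sigma\langle u,\nabla_x\rangle-\langle L_xu,\nabla_u\rangle+\tfrac12\Delta_u .
$$
We have $\cA\|u\|^4\le C-c\|u\|^4$ with constants independent of $\sigma$, so $\E_{\pi_\sigma}\|u\|^4$ is bounded. The laws of $(x,u)$ are therefore tight, and along a convergent subsequence the expectations of continuous functions of quadratic growth converge. Fix a limit point, and let $\lambda$ be its marginal on $X$. We use the relation $\E_{\pi_\sigma}\cA f=0$ for two families of functions $f$.

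First take $f=g(x)e^{\mathrm i\langle\xi,u\rangle}$, with $g$ smooth and $\xi\in V$. Letting $\sigma\to0$ shows that, for $\lambda$-almost every $x$, the conditional characteristic function $\chi_x$ of $u$ satisfies
$$
 \langle L_x\xi,\nabla\chi_x(\xi)\rangle=-\tfrac12\|\xi\|^2\chi_x(\xi).
$$
This holds first for a countable dense set of $\xi$, and then for all $\xi$ by continuity. It says that $\chi_x(\xi)e^{\langle\xi,G\xi\rangle/4}$ is constant along the curves $t\mapsto e^{-tL_x}\xi$. These tend to $0$, so $\chi_x(\xi)=e^{-\langle\xi,G\xi\rangle/4}$, as claimed.

Next take $f=g+\sigma\langle u,G\nabla g\rangle$. The terms of order $\sigma$ in $\cA f$ cancel, which leaves
$$
 \cA f=\sigma^2\big\langle u,\nabla_x\langle u,G\nabla g\rangle\big\rangle .
$$
Divide by $\sigma^2$, let $\sigma\to0$ and average over $u$. Using Lemma~\ref{lem:piola} for the second equality, we obtain
$$
 0=\int\sum_{c,i,j}G_{ij}\,\partial_i^c(G\nabla g)_j^c\;d\lambda
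  =\int\frac1{\TT}\dv\big(\TT G^2\nabla g\big)\,d\lambda .
$$
The operator $g\mapsto\dv(\TT G^2\nabla g)$ is symmetric and elliptic on the compact connected manifold $X$, and its kernel consists of the constants. Hence $\dv(\TT G^2\nabla g)=\TT h$ has a smooth solution for every smooth $h$ with $\int h\TT=0$. All such $h$ thus satisfy $\int h\,d\lambda=0$. It follows that $\lambda$ has density proportional to $\TT$, so it is the tree law.

It remains to prove~\eqref{eq:flat}. Given $x$, the mean of $|u_1-u_2|^2$ is $\frac d2\langle e_{12},Ge_{12}\rangle$. Differentiating~\eqref{eq:kirchhoff} with respect to the entry $a_{12}$ gives
$$
 \TT\,\langle e_{12},Ge_{12}\rangle=\sum_{T\ni\{1,2\}}\ \prod_{\{i,j\}\in T,\ \{i,j\}\ne\{1,2\}}a_{ij}.
$$
There are $2k^{k-3}$ trees containing a given edge. With the differences along the edges as coordinates, each term integrates over $\{x_1-x_2\in E\}$ to $A^{k-2}|E|$. Dividing by $k^{k-2}A^{k-1}$ gives~\eqref{eq:flat}.\qed

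\begin{proof}[Proof of Corollary~\ref{cor:large}]
If $d\le3$ then $k^{1/4}=o(\ell)$. So when $\tau<\infty$, reduction modulo $\ell$ affects a vanishing fraction of the birds, and (T2) gives the convergence of $\mu_k$. In particular $k^{-1/4}(x_1-x_2)$ is tight. By~\eqref{eq:flat} and Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
 \Prob\{|u_1-u_2|>t\}\le\Prob\{|x_1-x_2|>r\}+\frac{Cr^d}{kt^2}.
\end{equation}
Taking for $r$ a large multiple of $k^{1/4}$ completes the proof of (i).

Let $\hat p(\xi)=\int\cos\langle\xi,y\rangle\,p(y)\,dy$. For $\xi=2\pi n/\ell$ with $n\in\Z^d\setminus\{0\}$,
$$
 \E\,e^{\mathrm i\langle\xi,x_1-x_2\rangle}=\E\,\hat p(\xi)^{m_k}.
$$
By (T1), this tends to $1$ if $\ell^{d/2}(1-\hat p(\xi))\to0$, and to $0$ if that quantity tends to infinity. For small $\xi$ we always have $1-\hat p(\xi)\ge c|\xi|^2$, which proves (iii). If $\psi$ has exponent $\alpha$, splitting the integral at $|y|=1/|\xi|$ gives
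\begin{equation}\label{eq:symbol}
 1-\hat p(\xi)=|\xi|^{\min\{\alpha-d,\,2\}+o(1)}\qquad(\xi\to0).
\end{equation}
This gives the threshold in (ii). The last assertion of (ii) follows from~\eqref{eq:cheb} with $r=\e\ell$ and $\e$ arbitrarily small.
\end{proof}

\section{Arbitrary noise}

From now on $d=1$. We no longer assume that $a$ is continuous or strictly positive.

\subsection{Statement of the main results}

\begin{theorem}\label{th:exact}
For all $k$, $\ell$ and $\sigma$, the system~\eqref{eq:rel} has a unique solution from each initial state and a unique stationary law $\pi_\sigma$, to which it converges exponentially fast. Under this law
\begin{equation}\label{eq:exact}
 \E\|v\|^2=\frac{(k-1)\sigma^2}{2\varrho A},\qquad
 \E(v_i-v_j)^2=\frac{\sigma^2}{\varrho A}\quad(i\ne j).
\end{equation}
From any initial state these moments converge to the values~\eqref{eq:exact} and, for all $T>0$,
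\begin{equation}\label{eq:finite}
 \frac1T\int_0^T\E\|v(t)\|^2dt\le\frac{(k-1)\sigma^2}{2\varrho A}+\frac{2\|v(0)\|^2+A^2k^3}{2\varrho A\,T}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:main}
Fix $\psi$, $\varrho>0$ and $\sigma>0$, and let $k\to\infty$ with $\ell=k/\varrho$. Under $\pi_\sigma$ the following hold.
\begin{description}
\item[(i)] If $\tau<\infty$, the shape $\mu_k$ converges in law to ISE.
\item[(ii)] If $\tau<\infty$, then $k^{1/8}(v_1-v_2)$ is tight, and $\E\,\frac1k\sum_i|v_i|^r\to0$ for $1\le r<2$.
\item[(iii)] If $\psi$ has exponent $\alpha>1$, the flocks gather for $\alpha>3/2$ and spread for $\alpha<3/2$.
\end{description}
The same conclusions hold for a flock started at any state with $\|v(0)\|^2=O(k^3)$, relabeled at random, and observed at an independent uniform time in $[0,T_k]$, provided that $T_k/(k^2\log k)\to\infty$.
\end{theorem}

\begin{remark}
The values~\eqref{eq:exact} are those one would get if every bird listened to every other with the averaged weight $A/\ell$. This is an effect of the motion. Suppose that $\psi$ has finite range and that the birds are pinned at equally spaced points. The smallest eigenvalue of $L_x$ on $V$ is then $O(k^{-2})$, so the long-run value of $\E\|v\|^2/k$ is at least of order $k$.
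\end{remark}

\begin{remark}
By~\eqref{eq:exact}, part (ii) of Theorem~\ref{th:main} fails for $r=2$. The whole variance is carried by a vanishing fraction of fast birds. We do not claim that the exponent $1/8$ is optimal; Corollary~\ref{cor:large} suggests $3/8$.
\end{remark}

\subsection{Phases}

Let $\Phi(s)=\int_0^sa$. This function is odd and Lipschitz, and $\Phi(s+\ell)=\Phi(s)+A$. Lift the positions to $\R$ and define the {\em phases}
$$
 \theta_i=\frac1{kA}\Big(v_i+\sum_{j=1}^k\Phi(x_i-x_j)\Big).
$$
Adding $\ell$ to one of the lifts changes every $\theta_i$ by $-1/k$ modulo $1$. Thus $\theta$ is a continuous map from $X\times V$ to the compact group $\Theta=(\R/\Z)^k/(\R/\Z)$.

For every $C^1$ function $f$ we have $\Phi(f(t))-\Phi(f(0))=\int_0^ta(f)f'$. This is clear for continuous $a$ and is preserved under bounded pointwise limits, so it holds for all bounded Borel $a$. Hence~\eqref{eq:rel} is equivalent to
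\begin{equation}\label{eq:phase}
 x'=v,\qquad \theta(t)=\theta(0)+\frac{\sigma}{kA}W_\perp(t).
\end{equation}
For each path of $W$, this is a first-order differential equation for $x$ with a globally Lipschitz right-hand side. So solutions exist and are pathwise unique.

By~\eqref{eq:phase}, up to a common rotation the phases are independent Brownian motions on $\R/\Z$. Expanding the heat kernel in a Fourier series, we see that the total variation distance from the law of $\theta(t)$ to the uniform law on $\Theta$ is at most
\begin{equation}\label{eq:mix}
 k\sum_{n\ge1}\exp\big(-2\pi^2n^2\sigma^2t/(kA)^2\big).
\end{equation}
In particular, the phases are uniform under any stationary law.

\subsection{Proof of Theorem~\ref{th:exact}}

Put $\gamma=\varrho A$, $\varphi(s)=\Phi(s)-As/\ell$ and $\Psi(s)=\int_0^s\varphi$. The function $\varphi$ is odd and $\ell$-periodic, with $|\varphi|\le A/2$. Hence $\Psi$ is even and $\ell$-periodic, with $|\Psi|\le A\ell/4$. On $X\times V$ define
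$$
 w_i=v_i+\sum_j\varphi(x_i-x_j),\qquad U=\sum_{i<j}\Psi(x_i-x_j),\qquad F=\|w\|^2+2\gamma U .
$$
Since $\varphi'=a-A/\ell$ and $\sum_jv_j=0$, the weights cancel in the equation for $w$:
$$
 dw=-\gamma v\,dt+\sigma\,dW_\perp .
$$
Also $U'=\sum_{i<j}\varphi(x_i-x_j)(v_i-v_j)=\langle v,w-v\rangle$. It\^o's formula now gives
\begin{equation}\label{eq:F}
 dF=\big((k-1)\sigma^2-2\gamma\|v\|^2\big)\,dt+2\sigma\langle w,dW_\perp\rangle .
\end{equation}
Both $\|w-v\|^2$ and $|2\gamma U|$ are at most $A^2k^3/4$. So Proposition~\ref{prop:harris} applies.

Taking stationary expectations in~\eqref{eq:F} gives the first formula in~\eqref{eq:exact}. The second follows by exchangeability from $\sum_{i<j}(v_i-v_j)^2=k\|v\|^2$. By~\eqref{eq:F}, the drift of $F^2$ is at most $C-cF^2$. Hence $\E\|v(t)\|^4$ is bounded in time, and second moments converge. Finally,
$$
 F(0)-F(T)\le2\|v(0)\|^2+A^2k^3,
$$
and integrating~\eqref{eq:F} gives~\eqref{eq:finite}.\qed

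\subsection{From phases to positions}

The dynamics enters the rest of the proof only through the following properties.

\begin{definition}
A sequence of exchangeable random states, with $k\to\infty$ and $\ell=k/\varrho$, is {\em admissible} if $\E\|v\|^2=O(k)$, $\E\langle v,L_xv\rangle=O(k)$, and the total variation distance from the law of $\theta$ to the uniform law tends to $0$.
\end{definition}

\begin{lemma}\label{lem:adm}
Both sequences in Theorem~\ref{th:main} are admissible. If $\psi$ is Gaussian, so is the sequence in which $x$ has the tree law and $v=0$.
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eq:energy}, \eqref{eq:exact}, \eqref{eq:finite} and~\eqref{eq:mix}. For the second, Theorem~\ref{th:tree} shows that the law of $(x,0)$ is the weak limit of $\pi_\sigma$ as $\sigma\to0$. The map $\theta$ is continuous and is uniformly distributed under each $\pi_\sigma$, hence also in the limit.
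\end{proof}

List all the lifts of the positions as a non-decreasing sequence $(y_i)_{i\in\Z}$ with $y_{i+k}=y_i+\ell$. This labeling is unique up to a shift. Let $v_{(i)}$ be the velocity of the bird at $y_i$, with ties ordered so that $v_{(i+k)}=v_{(i)}$. Let $p_\ell$ be the probability density equal to $a/A$ on $[-\ell/2,\ell/2]$ and to $0$ elsewhere, and define
$$
 q(s)=\int_s^\infty p_\ell,\qquad N(y)=\max\{i\mid y_i\le y\},\qquad D=p_\ell*N-N .
$$
The function $D$ is $\ell$-periodic. If $S$ has density $p$, its representative in $[-\ell/2,\ell/2]$ has density $p_\ell$ and absolute value at most $|S|$. Therefore
\begin{equation}\label{eq:dom}
 q(s)\le\int_s^\infty p\quad(s\ge0),\qquad p_\ell\to p\ \text{ in }L^1 .
\end{equation}

Put $z_i=(p_\ell*N)(y_i)$ and $b_i=z_i-i+\frac12$. Convolving the identity
$$
 N(y)=i+\sum_{j>i}\mathbf 1_{\{y\ge y_j\}}-\sum_{j\le i}\mathbf 1_{\{y<y_j\}}
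$$
with $p_\ell$, and using $q(0)=\frac12$, we get
\begin{equation}\label{eq:b}
 b_i=\sum_{j>i}q(y_j-y_i)-\sum_{j<i}q(y_i-y_j)=h_i-h_{i-1},\qquad
 h_m:=\sum_{i\le m<j}q(y_j-y_i).
\end{equation}
The sequence $h$ is nonnegative and $k$-periodic, so $\sum_{i=1}^kb_i=0$. A shift of the labels only shifts the sequence $b$.

Let $B^0$ be a standard Brownian bridge, extended with period $1$, and let $B=B^0-\int_0^1B^0$.

\begin{proposition}\label{prop:bridge}
For an admissible sequence, the labels can be chosen so that the polygonal function through the points $(i/k,\,b_i/\sqrt k)$ converges in law to $B$ in $C(\R/\Z)$.
\end{proposition}

\begin{proof}
The functions $p_\ell*N$ and $A^{-1}\sum_{j\le k}\Phi(\cdot-x_j)$ have the same derivative. So the points $\zeta_i=z_i+v_{(i)}/A$ form a translate of the family $k(\theta_j+n)$, with $j\le k$ and $n\in\Z$.

Let $\eta_1<\dots<\eta_k$ be the order statistics of $k$ independent uniform points in $[0,k)$, and set $\eta_{i+k}=\eta_i+k$. Let $R=\lceil k^{2/5}\rceil$. By admissibility we can couple $\eta$ with the flock so that, with probability tending to $1$, the family $\zeta$ is a translate of the family $\eta$ and $\|v\|^2\le A^2R^3$. We work on this event. At most $R$ birds have $|v_j|/A>R$, and all birds have $|v_j|/A\le R^{3/2}<k$ when $k$ is large.

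Define
$$
 Z(t)=\max\{i\mid z_i\le t\},\qquad
 Z^*(t)=Z(t)+\sum_{i\in\Z}\big(\mathbf 1_{\{\zeta_i\le t\}}-\mathbf 1_{\{z_i\le t\}}\big),
$$
where the sum has finitely many nonzero terms. The function $Z^*$ is a counting function for $\zeta$. So there are $n\in\Z$ and $c\in\R$ such that $Z^*(t)\ge i$ if and only if $\eta_{i+n}+c\le t$.

The difference $Z^*(t)-Z(t+R)$ is at most the number of indices $i$ with $\zeta_i\le t$ and $z_i>t+R$. Only birds with $|v_j|/A>R$ can supply such an index. Each supplies at most one, because its copies of $\zeta_i$ are $k$ apart. The same argument in the other direction gives
$$
 Z(t-R)-R\le Z^*(t)\le Z(t+R)+R .
$$
Since $z$ is non-decreasing, we can invert these inequalities:
$$
 \eta_{i+n-R}+c-R\le z_i\le\eta_{i+n+R}+c+R .
$$

The polygonal function through the points $(i/k,\,(\eta_i-i)/\sqrt k)$ is the uniform quantile process, and it converges in law to $B^0$. In particular, its oscillation over intervals of length $R/k$ tends to $0$ in probability. Also $R=o(\sqrt k)$. After shifting the labels by $n$, we conclude that for some random constant $c'$,
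$$
 k^{-1/2}\max_i|b_i-(\eta_i-i)-c'|\to0\quad\text{in probability}.
$$
The relation $\sum_{i=1}^kb_i=0$ determines $c'$ up to $o(\sqrt k)$, and the result follows.
\end{proof}

The primitive $I(s)=\int_0^sB$ is a continuous Gaussian process on $\R/\Z$. For $0<t-s<1$, the increment $I(t)-I(s)$ is the integral of $B^0$ against a nonzero function, so its variance is positive. A continuous Gaussian process on a compact metric space whose increments all have positive variance attains its minimum at a single point, almost surely~\cite[Lemma~2.6]{KP}. Call this point $s_*$, and put
$$
 H=I-I(s_*),\qquad J_\e=[s_*+\e,\,s_*+1-\e].
$$
Then $H\ge0$, and $H$ is bounded away from $0$ on each $J_\e$.

Theorem~\ref{th:main} concerns only laws. By Skorokhod's theorem we may therefore assume that the convergence in Proposition~\ref{prop:bridge} is almost sure, sampling each state from its conditional law given $b$. We fix an outcome. In what follows, constants and error terms may depend on this outcome. If $N(y)=i$ then $z_i-i\le D(y)\le z_{i+1}-i$, and so
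\begin{equation}\label{eq:D}
 k^{-1/2}D(y)=B\big(N(y)/k\big)+o(1)\qquad\text{uniformly in }y.
\end{equation}

Assume now that $\tau<\infty$. Let $\tau_\ell^2$ be the variance of $p_\ell$, and define
$$
 \kappa_\ell(s)=\frac2{\tau_\ell^2}\int_{|s|}^\infty q,\qquad \bar N=\kappa_\ell*N .
$$
The function $\kappa_\ell$ is a probability density supported in $[-\ell/2,\ell/2]$, and $\kappa_\ell''=2\tau_\ell^{-2}(p_\ell-\delta_0)$. By~\eqref{eq:dom} and dominated convergence, $\tau_\ell\to\tau$ and $\kappa_\ell$ converges in $L^1$. The function $\bar N$ is non-decreasing, its derivative is Lipschitz, and
\begin{equation}\label{eq:newton}
 \bar N''=2\tau_\ell^{-2}D\qquad\text{almost everywhere}.
\end{equation}
Together, \eqref{eq:D} and~\eqref{eq:newton} say that $\bar N$ nearly solves Newton's equation in the potential $-H$. The next proposition is the corresponding conservation of energy.

\begin{proposition}\label{prop:profile}
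Assume that $\tau<\infty$. Then $\bar N(y_i)=i+o(k)$ uniformly in $i$. Moreover, uniformly in $y$,
\begin{equation}\label{eq:profile}
 k^{-3/4}\bar N'(y)=\frac2\tau\sqrt{H\big(\bar N(y)/k\big)}+o(1),
\end{equation}
and, for each fixed $t>0$,
\begin{equation}\label{eq:local}
 N(y+t)-N(y)=t\,\bar N'(y)+o(k^{3/4}).
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:D} and~\eqref{eq:newton}, $|\bar N''|\le C\sqrt k$. The integral of $\bar N'$ over an interval of length $k^{1/4}\le\ell$ is at most $k$. Hence $0\le\bar N'\le Ck^{3/4}$.

Choose $r$ such that $\int_{-r}^r\kappa_\ell\ge\frac12$ for all large $k$. Since $N$ is monotone,
\begin{equation}\label{eq:incr}
 N(y+1)-N(y)\le2\big(\bar N(y+1+r)-\bar N(y-r)\big)\le Ck^{3/4}.
\end{equation}
It follows that
$$
 |\bar N(y)-N(y)|\le\int\kappa_\ell(s)\min\{k,\,Ck^{3/4}(1+|s|)\}\,ds=o(k).
$$
By~\eqref{eq:incr} we also have $N(y_i)=i+O(k^{3/4})$. This proves the first assertion.

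Consider the $\ell$-periodic function
$$
 \mathcal E=\frac{\tau_\ell^2}4\,k^{-3/2}(\bar N')^2-H(\bar N/k).
$$
By~\eqref{eq:newton}, \eqref{eq:D} and the uniform continuity of $B$,
$$
 \mathcal E'=\frac{\bar N'}k\Big(k^{-1/2}D-B(\bar N/k)\Big)=o(1)\,\frac{\bar N'}k .
$$
The integral of $\bar N'/k$ over a period is $1$, so the oscillation of $\mathcal E$ tends to $0$. At a point where $\bar N/k=s_*$ we have $\mathcal E\ge0$. At a point where $\bar N'$ equals its mean value $\varrho$ we have $\mathcal E\le Ck^{-3/2}$. Therefore $\mathcal E\to0$ uniformly, which is~\eqref{eq:profile}.

To prove~\eqref{eq:local}, take any sequence of points $y=y^{(k)}$ and set
$$
 f_k(s)=k^{-3/4}\big(N(y+s)-N(y)\big),\qquad g_k(s)=f_k(s+t)-f_k(s).
$$
By~\eqref{eq:incr}, the $f_k$ are locally uniformly bounded and the $g_k$ are uniformly bounded. The $f_k$ are monotone, so by Helly's theorem every subsequence has a further subsequence along which $g_k$ converges at every point to some $g$. Now
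$$
 p_\ell*g_k-g_k=k^{-3/4}\big(D(y+t+\cdot)-D(y+\cdot)\big)=O(k^{-1/4}),
$$
so $p*g=g$ everywhere. In particular $g$ is continuous. By the Choquet--Deny theorem~\cite{CD}, a bounded continuous solution of this equation, with $p$ a probability density on $\R$, is constant. Both $g_k(0)$ and $(\kappa_\ell*g_k)(0)$ converge to that constant. Hence
$$
 N(y+t)-N(y)=\bar N(y+t)-\bar N(y)+o(k^{3/4}),
$$
and~\eqref{eq:local} follows from the bound on $\bar N''$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Lemma~\ref{lem:adm} it is enough to treat an arbitrary admissible sequence.

\medskip\noindent{\bf (i)}\quad
Let $Q$ be a primitive of $1/(2\sqrt H)$ on $(s_*,s_*+1)$. By~\eqref{eq:profile}, for large $k$ the function $\bar N/k$ has an inverse on $J_\e$, with derivative $\tau k^{1/4}(Q'+o(1))$. Since $\bar N(y_i)/k=i/k+o(1)$, we get
\begin{equation}\label{eq:quantile}
 \frac{y_j-y_i}{\tau k^{1/4}}=Q(j/k)-Q(i/k)+o(1)\qquad\text{uniformly for }i/k,\ j/k\in J_{2\e}.
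\end{equation}
These differences $y_j-y_i$ are $o(\ell)$, so they are the representatives used in $\mu_k$.

By exchangeability, the law of $\mu_k$ does not change if we center it at an independent, uniformly chosen bird instead of bird $1$. Take the bird with label $\lceil ks_*\rceil+\lfloor k\omega\rfloor$, where $\omega$ is independent and uniform in $(0,1)$. Since $\e$ is arbitrary, \eqref{eq:quantile} shows that this measure converges almost surely to the image of Lebesgue measure on $(s_*,s_*+1)$ under $Q-Q(s_*+\omega)$.

The law of this limit is the same for all admissible sequences and all $\psi$ with $\tau<\infty$. By Lemma~\ref{lem:adm}, one such sequence is given by the tree law with Gaussian $\psi$. For that sequence the limit is ISE, by Corollary~\ref{cor:large}.

\medskip\noindent{\bf (ii)}\quad
Choose $t>0$ with $\psi(2t)>0$. Cover the points $y_i$ with $i/k\in J_{2\e}$ by a minimal number of consecutive half-open intervals $\Gamma_1,\dots,\Gamma_n$ of length $t$. By~\eqref{eq:quantile}, $n=O(k^{1/4})$, so no bird appears twice. For large $k$ we have $\bar N/k\in J_\e$ on these intervals. By~\eqref{eq:profile} and~\eqref{eq:local}, each of them contains at least $ck^{3/4}$ birds.

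Two birds in the same interval, or in adjacent ones, interact with weight at least $\psi(2t)$. Let $\bar v_m$ be the mean velocity in $\Gamma_m$, and let
$$
 \mathcal D=\langle v,L_xv\rangle=\sum_{i<j}a_{ij}(v_i-v_j)^2 .
$$
Jensen's inequality gives
$$
 \sum_m\sum_{y_i\in\Gamma_m}(v_{(i)}-\bar v_m)^2\le Ck^{-3/4}\mathcal D,\qquad
 \sum_{m<n}(\bar v_{m+1}-\bar v_m)^2\le Ck^{-3/2}\mathcal D .
$$
By the Cauchy--Schwarz inequality, $(\bar v_m-\bar v_1)^2\le Cnk^{-3/2}\mathcal D$ for every $m$. Therefore
$$
 \frac1k\sum_{i/k\in J_{2\e}}(v_{(i)}-\bar v_1)^2\le Ck^{-1/4}\,\frac{\mathcal D}k .
$$
So, for $\Lambda>0$, the fraction of birds whose velocity differs from $\bar v_1$ by more than $\Lambda k^{-1/8}$ is at most $4\e+o(1)+C\Lambda^{-2}\mathcal D/k$. The constant $C$ is almost surely finite, and $\mathcal D/k$ is tight by admissibility. By exchangeability,
$$
 \lim_{\Lambda\to\infty}\limsup_{k\to\infty}\Prob\{|v_1-v_2|>2\Lambda k^{-1/8}\}\le8\e .
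$$
As $\e$ is arbitrary, $k^{1/8}(v_1-v_2)$ is tight.

In particular $v_1-v_2\to0$ in probability. It is bounded in $L^2$, so it tends to $0$ in $L^r$ for $r<2$. Finally $v_1=\frac1k\sum_j(v_1-v_j)$, whence $\E|v_1|^r\le\E|v_1-v_2|^r\to0$.

\medskip\noindent{\bf (iii)}\quad
Suppose first that $\alpha<3/2$. Let $\xi=2\pi n/\ell$, with $n$ a fixed nonzero integer. The derivative of $D$ is $(p_\ell-\delta_0)*\sum_i\delta_{y_i}$, and $p_\ell$ and $p$ have the same Fourier transform at $\xi$. Taking Fourier coefficients and using~\eqref{eq:D}, we get
$$
 \big(1-\hat p(\xi)\big)\Big|\sum_{j=1}^ke^{\mathrm i\xi x_j}\Big|\le2\pi|n|\sup|D|=O(\sqrt k).
$$
By~\eqref{eq:symbol}, $\big|\frac1k\sum_je^{\mathrm i\xi x_j}\big|\le k^{\alpha-3/2+o(1)}\to0$. Squaring and using bounded convergence and exchangeability gives $\E\,e^{\mathrm i\xi(x_1-x_2)}\to0$. So the flocks spread.

Suppose now that $\alpha>3/2$. Summing~\eqref{eq:b} and using Proposition~\ref{prop:bridge}, we have, uniformly in $m$,
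$$
 h_m\ge h_m-\min h=k^{3/2}\big(H(m/k)+o(1)\big).
$$
On the other hand, $q$ vanishes beyond $\ell/2$, and $q(s)\le C(1+s)^{1-\alpha}$ by~\eqref{eq:dom}. Hence $\sup_{s\ge0}sq(s)=o(\sqrt k)$. By periodicity,
$$
 \sum_{m=1}^kh_m(y_{m+1}-y_m)=\sum_{i=1}^k\ \sum_{i<j<i+k}(y_j-y_i)\,q(y_j-y_i)=o(k^{5/2}).
$$
Combining the two estimates gives
$$
 \sum_{m=1}^kH(m/k)\,(y_{m+1}-y_m)=o(\ell).
$$
Since $H$ is bounded away from $0$ on $J_\e$, the birds with $i/k\in J_\e$ lie in an interval of length $o(\ell)$. They make up a fraction $1-2\e+o(1)$ of the flock, and $\e$ is arbitrary. So the flocks gather.\qed

\end{document}
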